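# Generic cusp forms without Poincaré series: a short proof of the Moy–Muić theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moy and Muić proved that a semisimple group over a number field has cuspidal representations with a nonzero $(\psi,U)$-Fourier coefficient and with local components in prescribed Bernstein classes. We give a short proof of the full theorem. Using Tietze's extension theorem and one Hecke operator, we extend the character $\psi$ itself to a compactly supported cuspidal function of the prescribed local type. Its Fourier coefficient at the identity is then $1$.

## 1. Introduction

### Notation

Let $G$ be a connected semisimple group over a number field $k$, with adeles $\mathbb A$ and finite adeles $\mathbb A_f$. Put $G_v=G(k_v)$. For a $k$-subgroup $H$, put $[H]=H(k)\backslash H(\mathbb A)$. Right translation is denoted by $R$.

Let $U$ be a unipotent $k$-subgroup of $G$, and let $\psi=\prod_v\psi_v$ be a unitary character of $U(\mathbb A)$ trivial on $U(k)$. Give the compact space $[U]$ its invariant probability measure. The Fourier coefficient of $\xi\in L^2([G])$ is
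$$W_\xi(g)=\int_{[U]}\xi(ug)\,\overline{\psi(u)}\,du .$$
An irreducible closed subspace of $L^2_{\rm cusp}([G])$ is *$(\psi,U)$-generic* if it contains a $\xi$ for which $W_\xi$ is not zero almost everywhere.

At a finite place $v$, a smooth representation $\sigma$ of $G_v$ is *$(\psi_v,U(k_v))$-generic* if it has a linear form $\lambda\ne0$ with $\lambda\circ\sigma(n)=\psi_v(n)\lambda$ for all $n\in U(k_v)$.

A *Bernstein class* $[M,\rho]$ is a Levi subgroup $M$ of $G_v$ with an irreducible supercuspidal representation $\rho$ of $M$, taken up to conjugacy and unramified twist. A smooth representation *belongs to* $[M,\rho]$ if each of its irreducible subquotients occurs in a representation parabolically induced from an unramified twist of $\rho$. A class is *generic* if some irreducible generic representation belongs to it.

Let $S$ be a finite set of places containing the archimedean ones, and let $T$ be the set of finite places in $S$. For $v\notin S$, assume that $K_v=G(\mathcal O_v)$ is hyperspecial and that $\psi_v$ is trivial on $U(k_v)\cap K_v$. Put $K^S=\prod_{v\notin S}K_v$, and complete it to a maximal compact subgroup $K=K_\infty\times\prod_{v<\infty}K_v$ of $G(\mathbb A)$.

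**Theorem 1** (Moy–Muić [MM], main theorem). *For each $v\in T$, let $\mathfrak M_v=[M_v,\rho_v]$ be a $(\psi_v,U(k_v))$-generic Bernstein class. Assume:*

> **(H)** *If $P$ is a $k$-parabolic subgroup of $G$ such that, for every $v\in T$, a Levi subgroup of $P(k_v)$ contains a conjugate of $M_v$, then $P=G$.*

*Then there is an irreducible $(\psi,U)$-generic subspace $\Pi\subset L^2_{\rm cusp}([G])$ whose space of $K$-finite vectors $\pi_\infty\otimes\bigotimes_{v<\infty}\pi_v$ satisfies:*

- *(i) $\pi_v$ is unramified for $v\notin S$;*
- *(ii) $\pi_v$ belongs to $\mathfrak M_v$ for $v\in T$;*
- *(iii) $\pi_v$ is $(\psi_v,U(k_v))$-generic for every finite $v$.*

### Previous work

Results of this kind for supercuspidal local data are due to Henniart [He], Vignéras [V] and Shahidi [Sh, Proposition 5.1], who used Poincaré series. Prasad and Schulze-Pillot [PSP, Theorem 4.1] treated supercuspidal data and periods over more general subgroups, using a relative trace formula. Gan and Lomelí [GL] recast that proof as a Poincaré series argument and refined it over function fields.

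Muić [Mu] introduced general Bernstein classes and condition (H), and proved the case $U=1$. The only proof of the full Theorem 1 that I know is the one in [MM]. It builds a test function at every place and shrinks the archimedean support until only $U(k)$ contributes to the Fourier coefficient of the Poincaré series. It then unfolds that coefficient into local integrals, which have been arranged to be nonzero.

### What is new

We replace this construction by an interpolation: we prescribe the function on $U(\mathbb A)$, and so have no Fourier coefficient to compute.

Consider the open subgroup
$$J=\prod_{v\in T}G_v\times K^S$$
of $G(\mathbb A_f)$. We regard its elements as adelic points with trivial archimedean components. Say that a vector in a representation of $J$ has *type $\mathfrak M$* if it is fixed by $K^S$ and, for each $v\in T$, its $G_v$-translates span a smooth representation belonging to $\mathfrak M_v$. Such a vector is fixed by an open subgroup of $J$. Its image under any $J$-equivariant linear map again has type $\mathfrak M$.

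**Proposition 2.** *Under the hypotheses of Theorem 1, there is a continuous, compactly supported, cuspidal function $\phi$ on $[G]$, of type $\mathfrak M$, such that*
$$\phi(u)=\psi(u)\qquad\text{for all }u\in U(\mathbb A).$$

This proposition and the resulting proof of Theorem 1 are the contribution of this note. The proof is in §§2–4, and §5 compares it with the original. Section 6, which is not needed for Theorem 1, extends the result to non-unipotent subgroups.

## 2. Standard facts

We use the following two structure theorems. Both are also used in [MM], and neither concerns Fourier coefficients or asserts that cusp forms exist.

**(B) The Bernstein decomposition** [B, §2]. For finite $v$, every smooth representation of $G_v$ is a direct sum, over the Bernstein classes, of subrepresentations belonging to those classes. Intertwining maps respect this decomposition.

**(C) The cuspidal spectrum** [BJ, §4], [F]. The space $L^2_{\rm cusp}([G])$ is a Hilbert direct sum of irreducible closed subrepresentations. The $K$-finite vectors of such a subrepresentation $\Pi$ are cusp forms, so they are continuous and bounded. They form a restricted tensor product $\Pi_K\simeq\pi_\infty\otimes\bigotimes_{v<\infty}\pi_v$ of irreducible representations. In particular, for finite $v$, the $G_v$-module $\Pi_K$ is a direct sum of copies of $\pi_v$.

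We also need two well-known facts, whose proofs we include.

**Lemma 3.** *Let $V$ be a finitely generated smooth representation of $G_v$ belonging to $[M,\rho]$. Let $Q=LN$ be a parabolic subgroup of $G_v$, with Levi factor $L$ and unipotent radical $N$. If $V$ has a nonzero $N$-invariant linear form, then $L$ contains a conjugate of $M$.*

*Proof.* The Jacquet module $V_N$ is nonzero. It is finitely generated over $L$ because $Q\backslash G_v$ is compact, so it has an irreducible quotient. Like every irreducible representation of $L$, this quotient embeds in one induced from an irreducible supercuspidal representation $\rho'$ of a Levi subgroup $M'\subset L$ [BZ, §2]. Frobenius reciprocity and induction in stages, with normalized functors, give a nonzero map from $V$ to a representation of $G_v$ induced from $(M',\rho')$. By (B), $[M',\rho']=[M,\rho]$. ∎

**Lemma 4.** *The map $\xi\mapsto W_\xi$ is well defined and continuous from $L^2([G])$ to $L^1_{\rm loc}(G(\mathbb A))$.*

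*Proof.* Choose a compact set $D\subset U(\mathbb A)$ mapping onto $[U]$. For compact $E\subset G(\mathbb A)$,
$$\int_E\int_{[U]}|\xi(ug)|\,du\,dg\le\int_{DE}|\xi(g)|\,dg\le c_E\|\xi\|_2 .$$
The first inequality follows by exchanging the integrals. For the second, cover $DE$ by finitely many relatively compact open sets that inject into $[G]$, and apply Cauchy–Schwarz. ∎

## 3. Proof of Proposition 2

### Step 1. A Hecke operator

For $v\in T$, choose an irreducible generic representation $\sigma_v$ belonging to $\mathfrak M_v$. Let $\lambda_v$ be a linear form as in the definition of genericity, and choose a vector $x_v$ with $\lambda_v(x_v)=1$.

Let $G_v$ act on $C_c^\infty(G_v)$ by left translation. The map $a\mapsto\sigma_v(a)x_v$ from $C_c^\infty(G_v)$ to $\sigma_v$ is equivariant, and its image contains $x_v$ because $x_v$ is smooth. By (B), there is therefore an $f_v$ in the $\mathfrak M_v$-summand of $C_c^\infty(G_v)$ with $\sigma_v(f_v)x_v=x_v$.

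Define two locally constant functions on $J$:
$$f(h)=\prod_{v\in T}f_v(h_v),\qquad w(h)=\prod_{v\in T}\lambda_v\big(\sigma_v(h_v)x_v\big).$$
The function $f$ has compact support $\Omega$, and has type $\mathfrak M$ under left translation. Giving $K^S$ volume $1$, we have
$$\int_J f(h)w(h)\,dh=\prod_{v\in T}\lambda_v\big(\sigma_v(f_v)x_v\big)=1. \tag{1}$$
Since $\psi$ is trivial on $U(\mathbb A)\cap K^S$, we also have
$$w(nh)=\psi(n)\,w(h)\qquad (n\in U(\mathbb A)\cap J,\ h\in J). \tag{2}$$

### Step 2. Extension

We claim that there is an $F\in C_c([G])$ with
$$F(uh)=\psi(u)\,w(h)\qquad (u\in U(\mathbb A),\ h\in\Omega). \tag{3}$$

First we check that these values are consistent. Suppose $u'h'=\gamma uh$ with $\gamma\in G(k)$, $u,u'\in U(\mathbb A)$ and $h,h'\in\Omega$. At an archimedean place $v$ this reads $\gamma=u'_vu_v^{-1}$, so
$$\gamma\in G(k)\cap U(k_v)=U(k).$$
Hence $h'h^{-1}=u'^{-1}\gamma u$ lies in $U(\mathbb A)\cap J$. As $\psi(\gamma)=1$, equation (2) gives $\psi(u')w(h')=\psi(u)w(h)$.

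Thus the continuous function $(u,h)\mapsto\psi(u)w(h)$ is constant on the fibres of
$$[U]\times\Omega\longrightarrow[G],\qquad (u,h)\longmapsto uh .$$
The source is compact and the target is Hausdorff, so the function descends to a continuous function on the compact image. By Tietze's theorem [R, Theorem 20.4], a continuous function on a compact subset of a locally compact Hausdorff space has a compactly supported continuous extension. This gives $F$.

Now put
$$\phi(g)=(R(f)F)(g)=\int_J f(h)\,F(gh)\,dh .$$
Then $\phi\in C_c([G])$. For $u\in U(\mathbb A)$, equations (3) and (1) give
$$\phi(u)=\psi(u)\int_J f(h)w(h)\,dh=\psi(u).$$
The map $a\mapsto R(a)F$ intertwines left translation on $C_c^\infty(J)$ with $R$. Since $f$ has type $\mathfrak M$, so does $\phi$.

### Step 3. Cuspidality

Let $P$ be a proper $k$-parabolic subgroup with unipotent radical $N$, and let $g\in G(\mathbb A)$. By (H), there is a $v\in T$ such that no Levi subgroup of $P(k_v)$ contains a conjugate of $M_v$.

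The $G_v$-translates of $\phi$ span a cyclic representation belonging to $\mathfrak M_v$. On it, the linear form
$$\eta\longmapsto\int_{[N]}\eta(ng)\,dn$$
is invariant under $g_v^{-1}N(k_v)g_v$. By Lemma 3, applied to $Q=g_v^{-1}P(k_v)g_v$, this form is zero. Taking $\eta=\phi$ shows that $\phi$ is cuspidal. ∎

## 4. Proof of Theorem 1

Take $\phi$ from Proposition 2. The function $W_\phi$ is continuous and $W_\phi(1)=1$, so $W_\phi\ne0$ in $L^1_{\rm loc}$.

Decompose $L^2_{\rm cusp}([G])$ into irreducible subspaces by (C), and decompose each of these into its $K_\infty$-isotypic parts. Then $\phi$ is the $L^2$-sum of its orthogonal projections to these parts. By Lemma 4, one of the projections, say $\xi$, has $W_\xi\neq0$. So the irreducible subspace $\Pi$ containing $\xi$ is $(\psi,U)$-generic.

The projections commute with $G(\mathbb A_f)$, so $\xi$ has type $\mathfrak M$. It is also $K_\infty$-finite, and hence lies in $\Pi_K$. Recall that, for finite $v$, the $G_v$-module $\Pi_K$ is a direct sum of copies of $\pi_v$.

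**(i)** For $v\notin S$, this sum contains the nonzero $K_v$-fixed vector $\xi$. So $\pi_v$ is unramified.

**(ii)** For $v\in T$, the vector $\xi$ generates a nonzero subrepresentation of this sum belonging to $\mathfrak M_v$. So $\pi_v$ belongs to $\mathfrak M_v$.

**(iii)** The elements of $\Pi_K$ are continuous, so their Fourier coefficients are defined at every point. Choose $g=g_\infty g_f$ with $W_\xi(g)\ne0$, and put $\lambda(\eta)=W_\eta(g_\infty)$ for $\eta\in\Pi_K$. Then $\lambda(R(g_f)\xi)\neq0$. If $v$ is finite and $n\in U(k_v)$, then $n$ commutes with $g_\infty$, so
$$\lambda(R(n)\eta)=W_\eta(ng_\infty)=\psi_v(n)\,\lambda(\eta).$$
The form $\lambda$ is nonzero on some copy of $\pi_v$, so $\pi_v$ is generic. ∎

## 5. Comparison with the original proof

Section numbers below refer to the arXiv version of [MM].

| Task | In [MM] | Here |
|---|---|---|
| Use the local hypothesis | Compact induction from $U(k_v)$, its duality with full induction, and surjectivity of the local Fourier map (§4) | Lift one vector along $C_c^\infty(G_v)\to\sigma_v$ |
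| Obtain a nonzero Fourier coefficient | Poincaré series, strong approximation for $U$, separation of supports, an archimedean test function with nonzero Fourier integral, and unfolding (§3) | Tietze's theorem |
| Identify the local components | A second unfolding, [Mu, Lemma 5.2], and passage to contragredients (§5) | Equivariant maps preserve type |
| Prove (iii) | Taylor expansion and real analyticity of cusp forms (§5) | $g_\infty$ commutes with $U(k_v)$ |

No result of [MM] or [Mu] is assumed. The standing assumption of [MM] that the archimedean group $G_\infty$ is noncompact is not used.

Several ideas are inherited. Forcing cuspidality through Bernstein classes and Jacquet modules is Muić's idea [Mu, §5], and Step 3 is a direct proof of the form needed here. The identity $G(k)\cap U(k_v)=U(k)$ also underlies the support argument in [MM, §3]. Step 1 parallels the choice of a supercuspidal matrix coefficient in [GL, §2]. Passing between an orbit of a subgroup and the ambient automorphic quotient is in the spirit of Burger and Sarnak [BS], whose method Prasad [P] applied to a different globalization problem.

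## 6. Complement: non-unipotent subgroups

The proof used the unipotence of $U$ only to know that $[U]$ is compact and has an invariant probability measure. Compactness can be dropped at the cost of one more standard fact [Go]: for $\alpha\in C_c^\infty(G(\mathbb A))$, there is a constant $c_\alpha$ such that
$$\sup|R(\alpha)\xi|\le c_\alpha\|\xi\|_2\qquad(\xi\in L^2_{\rm cusp}([G])). \tag{4}$$
For semisimple groups, this gives a version of [PSP, Theorem 4.1] with Bernstein classes in place of supercuspidal representations.

**Theorem 5.** *Theorem 1 holds for every closed $k$-subgroup $U$ such that $[U]$ has an invariant probability measure. Here genericity of $\Pi$ means that $W_\xi\not\equiv0$ for some $\xi\in\Pi_K$. The integral converges because $\xi$ is bounded.*

*Proof.* Take $f$, $w$ and $\Omega$ as in Step 1. Put $m=\max_\Omega|w|$ and $b=m\|f\|_1$. Choose a compact set $C\subset[U]$ whose complement has measure less than $1/(b+1)$.

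Carry out Step 2 with $C\times\Omega$ in place of $[U]\times\Omega$, choosing the Tietze extension so that $|F|\le m$. The function $\phi=R(f)F$ lies in $C_c([G])$, has type $\mathfrak M$, and is cuspidal by Step 3. It equals $\psi$ on $C$ and satisfies $|\phi|\le b$ everywhere. Hence $|W_\phi(1)-1|<1$, and so $W_\phi(1)\ne0$.

As $\alpha$ runs through an approximate identity, $R(\alpha)\phi\to\phi$ uniformly. We may therefore fix $\alpha$ so that the linear form
$$\Lambda(\xi)=W_{R(\alpha)\xi}(1)$$
is nonzero at $\phi$. By (4), $\Lambda$ is continuous on $L^2_{\rm cusp}([G])$. So it is nonzero on one of the projections $\xi$ of $\phi$ considered in §4.

As in §4, $\xi$ has type $\mathfrak M$ and lies in $\Pi_K$ for an irreducible $\Pi$. Since $\xi$ is bounded, Fubini's theorem gives $\Lambda(\xi)=\int\alpha(g)W_\xi(g)\,dg$. Thus $W_\xi\not\equiv0$. The proofs of (i)–(iii) are unchanged. ∎
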